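\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pref}{\succ}
\newcommand{\score}{\mathrm{score}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\calR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Fixed-Majority Consistent Committee Scoring Rules: \\
A Proof from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Faliszewski, Skowron, Slinko,
  and Talmon that identifies the fixed-majority consistent committee
  scoring rules as the top-$k$-counting rules with a nonconstant
  counting function obeying a weak form of convexity. The criterion
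  implies one inequality about pairs of votes. One substitution into
  this inequality shows that the rule is top-$k$-counting, and another
  gives the convexity condition. The converse is checked one voter at a
  time. The original theorem assumes at least $2k$ candidates for
  committees of size $k$; our proof does not need this assumption.
\end{abstract}

\section{Introduction}

Committee scoring rules, due to Elkind et al.~\cite{efss}, let each
voter award points to a committee according to where its members
appear in the voter's ranking. The fixed-majority criterion of
Debord~\cite{debord} says that when more than half of the voters agree
on the set of the $k$ best candidates, this set must be the only
winning committee of size $k$. Faliszewski et al.~\cite{fsst}
determined which committee scoring rules meet the criterion when there
are $m \geq 2k$ candidates. Their answer has two parts. First, the rule
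must be \emph{top-$k$-counting}: a voter awards $g(t)$ points to a
committee that contains $t$ of the voter's $k$ best candidates, for
some function $g$~\cite[Theorem~4]{fsst}. Second, such a rule meets the
criterion exactly if $g$ is not constant and grows over no interval by
more than it does over the equally long interval that ends at
$k$~\cite[Theorem~5]{fsst}. (The same authors later placed these rules
within a hierarchy of committee scoring rules~\cite{hierarchy}; see the
work of Scriven and Kohli~\cite{sk} for a recent generalization of the
criterion.) Here we ask: \emph{Do the two parts of the answer have a
common cause?}

The original proof, which is the only one we know of, consists of three
separate arguments.\footnote{Theorem numbers and comparisons refer to
the 2016 arXiv version of~\cite{fsst}. We have not consulted the full
text of the journal version.} The first one takes, for each $t$, the
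best and the worst placement of a committee with $t$ members in the top
$k$ positions, designs an election that forces the two to score
equally, and squeezes all the other placements between them. The second
one designs another election to obtain the condition on $g$. The third
one, for sufficiency, brings a hypothetical counterexample to a normal
form: it makes the minority votes identical, splits their top
candidates into four groups, and alters the votes further until the
score difference can be computed exactly.

Our proof is simpler in the following ways:
\begin{enumerate}
\item We use a single election scheme, made of copies of two arbitrary
  votes, and record its outcome as one inequality
  (Proposition~\ref{pro:main}). The condition on $g$ is an instance of
  this inequality.

\item The top-$k$-counting form comes from a symmetry. By the same
  inequality, any two voters give equal scores to each other's favorite
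  committees. This yields an explicit formula for $g$
  (Theorem~\ref{thm:counting}), with no use of extreme placements or of
  the monotonicity of the scoring function.

\item For sufficiency we leave the election as it is. Each majority
  voter prefers the majority's committee to a given rival by the same
  margin, and no voter prefers the rival by more than this margin
  (Theorem~\ref{thm:criterion}).
\end{enumerate}
Since no step needs two disjoint committees, the case $m < 2k$ is
covered by the same argument.

Two of our ingredients are borrowed. Setting $n+1$ voters against $n$
voters and letting $n$ grow is the device that Faliszewski et
al.~\cite{fsst} use in both their necessity arguments, and in their
proof of the folklore characterization of Plurality. The
voter-by-voter comparison is the standard argument for the majority
theorem of Witzgall~\cite{witzgall}, by which a point that carries most
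of the weight minimizes the weighted sum of distances (see Com\u{a}neci
and Plastria~\cite[Section~8]{cp} for its history, and Bulteau et
al.~\cite{bsst} for majorities and sums of distances in voting over
metric spaces). What we add is the symmetry argument and the
observation that the condition on $g$ is a triangle inequality. The
proofs below do not rely on any of the cited results.

\section{Preliminaries}

Both the criterion and its characterization concern each number $m$ of
candidates and each committee size $k$ separately, so we fix these two
numbers. If $k = m$, then there is only one committee and the criterion
holds trivially. We thus assume that $1 \leq k < m$.

\paragraph{Elections.}
Let $C$ be a set of $m$ candidates. A \emph{committee} is a $k$-element
subset of $C$, a \emph{vote} is a linear order on $C$, and an
\emph{election} is a finite nonempty list of votes, one per voter. We
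write $T_v$ for the committee formed by the first $k$ candidates of
vote $v$. The positions that the members of a committee $S$ take in
$v$, listed in increasing order, form the sequence $\pos_v(S)$. The set
of all increasing length-$k$ sequences over $\{1,\ldots,m\}$ is denoted
$[m]_k$.

Let $s = \max(0, 2k-m)$. Any two committees share at least $s$ members,
and $s < k$. (In the setting of~\cite{fsst} we simply have $s = 0$.)
For $s \leq t \leq k$, we define the \emph{block}
\[
  B_t = (k-t+1,\ k-t+2,\ \ldots,\ 2k-t) \in [m]_k .
\]
It consists of $k$ consecutive positions, exactly $t$ of which are
among the first $k$.

\paragraph{Committee Scoring Rules.}
A \emph{committee scoring function}~\cite{efss} is a map
$f \colon [m]_k \to \mathbb{R}$ that is monotone, in the sense that
$f(I) \geq f(J)$ whenever $I \leq J$ coordinatewise. A vote $v$ awards
$\score_v(S) = f(\pos_v(S))$ points to a committee $S$, and the rule
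$\calR_f$ returns all the committees with the largest total number of
points. We put $F = f(1,\ldots,k)$, so that $\score_v(T_v) = F$ for
every vote $v$.

\begin{definition}[Debord~\cite{debord}]
  The rule $\calR_f$ is \emph{fixed-majority consistent} if a committee
  $W$ is its only winner whenever $T_v = W$ for more than half of the
  votes $v$ in the election.
\end{definition}

\begin{definition}[Faliszewski et al.~\cite{fsst}]\label{def:counting}
  The function $f$ is \emph{top-$k$-counting}, with \emph{counting
  function} $g \colon \{s,\ldots,k\} \to \mathbb{R}$, if
  $\score_v(S) = g(|T_v \cap S|)$ for all votes $v$ and committees $S$.
\end{definition}

A counting function necessarily satisfies $g(t) = f(B_t)$. Hence it is
unique and, as $f$ is monotone, nondecreasing.

\begin{remark}\label{rem:normalization}
  In~\cite{fsst}, scores are nonnegative integers, and counting
  functions are defined on $\{0,\ldots,k\}$ and vanish at $0$. To bring
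  an integer-valued $f$ from Definition~\ref{def:counting} to this
  form, subtract $g(s)$ from $f$ and from $g$, which does not change
  the rule, and let $g$ be zero below $s$.
\end{remark}

\section{Fixed-Majority Consistent Rules}

We first derive our inequality, and then read both parts of the
characterization from it.

\subsection{The Basic Inequality}

A majority may be arbitrarily narrow. So, if the majority's committee
is replaced by another one, a minority voter cannot gain more than a
majority voter loses.

\begin{proposition}\label{pro:main}
  If $\calR_f$ is fixed-majority consistent, then for all votes $u, v$
  and every committee $S$ we have
  \begin{equation}\label{eq:main}
    F - \score_u(S) \;\geq\; \score_v(S) - \score_v(T_u).
  \end{equation}
\end{proposition}

\begin{proof}
  The committee $T_u$ wins the election with $n+1$ copies of $u$ and
  $n$ copies of $v$, so
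  \[
    (n+1)F + n\,\score_v(T_u) \;\geq\; (n+1)\,\score_u(S) + n\,\score_v(S).
  \]
  Divide by $n$ and let $n \to \infty$.
\end{proof}

\subsection{Top-$\boldsymbol{k}$-Counting Rules}

Our first substitution takes $S$ to be the favorite committee of the
minority.

\begin{theorem}\label{thm:counting}
  If $\calR_f$ is fixed-majority consistent, then $f$ is
  top-$k$-counting, with counting function $g(t) = f(B_t)$.
\end{theorem}

\begin{proof}
  For $S = T_v$, inequality~\eqref{eq:main} says that
  $\score_v(T_u) \geq \score_u(T_v)$. As $u$ and $v$ can be swapped,
  \begin{equation}\label{eq:symmetry}
    \score_u(T_v) = \score_v(T_u) \qquad \text{for all votes } u, v.
  \end{equation}
  Now take any vote $u$ and any committee $S$, and let
  $t = |T_u \cap S|$. Choose a vote $v$ of the form
  \[
    S \setminus T_u \;\pref\; S \cap T_u \;\pref\; T_u \setminus S
    \;\pref\; \text{all other candidates}.
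  \]
  Then $T_v = S$ and $\pos_v(T_u) = B_t$, so~\eqref{eq:symmetry} reads
  $\score_u(S) = f(B_t)$.
\end{proof}

\begin{example}
  Let $m = 6$ and $k = 3$, and take the votes
  \begin{align*}
    u &\colon c_1 \pref c_2 \pref c_3 \pref c_4 \pref c_5 \pref c_6, &
    v &\colon c_6 \pref c_1 \pref c_3 \pref c_2 \pref c_4 \pref c_5.
  \end{align*}
  Here $\pos_u(T_v) = (1,3,6)$ and $\pos_v(T_u) = (2,3,4) = B_2$. A
  fixed-majority consistent rule must therefore have
  $f(1,3,6) = f(2,3,4)$.
\end{example}

\subsection{Criterion for Fixed-Majority Consistency}

It remains to decide which counting functions are admissible. Our
second substitution uses two blocks within the same vote.

\begin{theorem}\label{thm:criterion}
  Let $f$ be a top-$k$-counting committee scoring function with
  counting function $g$. The rule $\calR_f$ is fixed-majority
  consistent if and only if:
  \begin{enumerate}
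  \item[(i)] $g$ is not constant, and
  \item[(ii)] $g(k) - g(k-k_2) \geq g(k_1+k_2) - g(k_1)$ for all
    integers $k_1 \geq s$ and $k_2 \geq 0$ with $k_1 + k_2 \leq k$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose that $\calR_f$ is fixed-majority consistent. Then (i) holds,
  as otherwise all the $\binom{m}{k} \geq 2$ committees would always
  tie. For (ii), fix a vote $v$, and choose a vote $u$ and a committee
  $S$ with $\pos_v(T_u) = B_{k_1}$ and $\pos_v(S) = B_{k_1+k_2}$. These
  blocks differ by a shift of $k_2$ positions, so
  $|T_u \cap S| = k - k_2$, and~\eqref{eq:main} is, term by term, the
  inequality in (ii).

  Conversely, assume (i) and (ii), and recall that $g$ is
  nondecreasing. By (i), some increment of $g$ is positive, and by (ii)
  with $k_2 = 1$, none exceeds the last one. Thus $g(k) > g(k-1)$.

  Consider an election in which more than half of the votes $v$ have
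  $T_v = W$, and a committee $S \neq W$. Put $t = |W \cap S| < k$. Each
  of these majority votes awards $W$ exactly
  \[
    \delta = g(k) - g(t) > 0
  \]
  points more than it awards $S$. It is therefore enough to show that
  no vote $v$ favors $S$ over $W$ by more than $\delta$ points. Let
  $a = |T_v \cap W|$ and $b = |T_v \cap S|$. If $b \leq a$, then $v$
  does not favor $S$ at all. Otherwise
  $0 < b - a \leq |S \setminus W| = k - t$, and (ii) with $k_1 = a$ and
  $k_2 = b-a$ gives
  \[
    g(b) - g(a) \;\leq\; g(k) - g\big(k - (b-a)\big)
    \;\leq\; g(k) - g(t) \;=\; \delta. \qedhere
  \]
\end{proof}

For $m \geq 2k$ we have $s = 0$, and Theorems~\ref{thm:counting}
and~\ref{thm:criterion}, applied to each such pair $m, k$, are
Theorems~4 and~5 of Faliszewski et al.~\cite{fsst} (see
Remark~\ref{rem:normalization}). This completes the proof of their
characterization and of its extension to $m < 2k$.

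The proof also suggests a way of reading condition (ii). Let
$h(j) = g(k) - g(k-j)$ be the number of points lost when $j$ of a
voter's top $k$ candidates are left out. With $x = k_2$ and
$y = k - k_1 - k_2$, the condition becomes $h(x+y) \leq h(x) + h(y)$.
So it says that the loss is subadditive, and the next corollary turns
this into a statement about distances.

\begin{corollary}
  The rule $\calR_f$ is fixed-majority consistent if and only if there
  is a metric $d$ on the set of committees such that
  $\score_v(S) = F - d(T_v,S)$ for all votes $v$ and committees $S$.
\end{corollary}

\begin{proof}
  For a fixed-majority consistent rule, take $g$ from
  Theorem~\ref{thm:counting} and let $d(X,Y) = g(k) - g(|X \cap Y|)$.
  This function is symmetric and vanishes for $X = Y$. It is positive
  otherwise, because $g(k) > g(k-1)$. Finally,~\eqref{eq:main}
  rearranges to $d(T_v,T_u) \leq d(T_v,S) + d(S,T_u)$, where $T_u$,
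  $T_v$, and $S$ are arbitrary committees.

  The converse is Witzgall's argument. For $S \neq W$, each vote with
  $T_v = W$ favors $W$ over $S$ by $d(W,S) > 0$ points, and every vote
  favors $S$ over $W$ by $d(T_v,W) - d(T_v,S) \leq d(W,S)$ points.
\end{proof}

\section{Conclusions and Further Research}

We have obtained both parts of the characterization of fixed-majority
consistent committee scoring rules from one inequality, for all numbers
of candidates. The rules in question minimize the total distance to the
voters' favorite committees. The symmetry of the distance makes them
top-$k$-counting, and the triangle inequality is the condition on the
counting function.

A natural next step is to consider qualified majorities. If only a
group of more than a fraction $q$ of the voters, $\frac12 < q < 1$, is
entitled to its committee, then the left-hand side of~\eqref{eq:main}
acquires the factor $q/(1-q)$, and our argument no longer gives the
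symmetry~\eqref{eq:symmetry}. We do not know whether the resulting
class of rules has an equally simple description.

\end{document}
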